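\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\CM}{\mathcal M}
\newcommand{\CT}{\mathcal T}
\newcommand{\CP}{\mathcal P}

\title[Sign patterns in NIP structures]{Sign patterns in NIP structures and the non-distality of pseudolines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a counting theorem for the finite configurations realized by a relation definable in an NIP structure. Of the $2^{\Theta(n^\gamma)}$ arrays whose boundary has box dimension $\gamma>1$, at most $2^{n^{\gamma-\varepsilon}}$ are realized. This gives a power saving over the bound coming from cell decomposition for relations on the line in every o-minimal structure. We also show that the relation between points and pseudolines, although it has a distal cell decomposition of optimal size, is not the restriction of a relation definable in any distal, or even NIP, structure.
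\end{abstract}

\maketitle

\section{Introduction}

Along with the cutting lemma, one of the basic tools of semialgebraic combinatorics is Warren's bound on the number of sign patterns \cite{Warren}. A standard consequence is the following (see \cite[Section 6.2]{Mat}).

\begin{fact}\label{fac:warren}
Let $R\subseteq\RR^{d_1}\times\dots\times\RR^{d_k}$ be semialgebraic. As the points $a_{j,1},\dots,a_{j,n}$ range over $\RR^{d_j}$, for $j=1,\dots,k$, the set
$$\{(i_1,\dots,i_k)\in[n]^k: (a_{1,i_1},\dots,a_{k,i_k})\in R\}$$
takes $2^{O(n\log n)}$ values.
\end{fact}

Goodman and Pollack \cite{GP} and Alon \cite{Alon} used such estimates to count configurations of points. It follows from their work that almost no arrangement of pseudolines can be drawn with straight lines.

Chernikov, Galvin and Starchenko \cite{CGS} extended the cutting lemma and the Szemer\'edi--Trotter theorem to distal structures, and proposed distality as the widest natural framework for incidence combinatorics. We know of no counterpart of Fact \ref{fac:warren} in that framework, even for o-minimal structures. The difficulty is that all $kn$ points vary at once, while the constants in the o-minimal estimates \cite{Basu} depend on the number of variables in an uncontrolled way. Cell decompositions do give some bounds, but these hold equally for pseudolines.

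This raises two questions. Are definable configurations scarcer than cell decomposition alone would allow? And does every relation to which the theorems of \cite{CGS} apply come from a distal structure? We give a positive answer to the first question for a broad class of configurations, and a negative answer to the second. Both use only NIP, which is weaker than distality.

Our first theorem is the counting result. A subset of $[n]^k$ is \emph{realized} by a relation if it arises from it as in Fact \ref{fac:warren}. It is \emph{$(C,\gamma)$-thin} if it crosses at most $C(n/K)^\gamma$ dyadic cubes of side $K$, at every scale $K$. For $1<\gamma\le k$ and $C\ge2$ there are $2^{\Theta(n^\gamma)}$ thin sets.

\begin{thm*}(Theorem \ref{thm:thin})
Let $\varphi(x_1,\dots,x_k)$ be a formula in an NIP structure, and let $1<\gamma\le k$. There is $\varepsilon>0$ such that, for every $C$ and all large $n$, at most $2^{n^{\gamma-\varepsilon}}$ of the $(C,\gamma)$-thin subsets of $[n]^k$ are realized by $\varphi$.
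\end{thm*}

In an o-minimal structure, every set realized by a relation on the line is thin after reordering, with $\gamma=k-1$. So there we can count all realized sets.

\begin{thm*}(Theorem \ref{thm:omin})
Let $\CM$ have weakly o-minimal theory, let $k\ge3$, and let $R\subseteq M^k$ be definable. There is $\varepsilon>0$ such that $R$ realizes at most $2^{n^{k-1-\varepsilon}}$ subsets of $[n]^k$, for all large $n$.
\end{thm*}

Monotonicity alone cannot give this, since $[n]^k$ has $2^{\Theta(n^{k-1})}$ downward closed subsets. We then turn to the second question.

\begin{thm*}(Theorems \ref{thm:pseudo} and \ref{thm:cells})
Consider the finite bipartite graphs recording which points lie below which pseudolines.
\begin{enumerate}
\item There is a structure with a formula that realizes all of these graphs and has a distal cell decomposition of size $O(|S|^2)$.
\item A structure is NIP if and only if none of its formulas realizes all of these graphs. The same holds for the class of $K_{2,2}$-free bipartite graphs.
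\end{enumerate}
\end{thm*}

Thus pseudolines satisfy the hypotheses of the cutting lemma and the Zarankiewicz theorem of \cite{CGS}, but they fit inside no distal structure. This remains so whatever points and relations are added, and however the points and pseudolines are coded by tuples. In particular, no o-minimal family of curves is universal for pseudolines. Part (2) also gives a stable relation which is not the restriction of any relation definable in an NIP structure. Its proof is quantitative: of the $2^{\Theta(n^{4/3})}$ perturbations of the Szemer\'edi--Trotter grid, a given formula realizes at most $2^{n^{4/3-\varepsilon}}$ (Theorem \ref{thm:grid}).

Finally, in Section \ref{sec:stable} we show that some hypothesis such as thinness is needed. For every $\gamma<2$ there is a stable structure in which one binary relation realizes $2^{n^\gamma}$ graphs. It also has polynomially superlinear Zarankiewicz bounds, and interprets no infinite field.

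\begin{rem}
Our bounds fall well short of the exponent in Fact \ref{fac:warren}. We do not determine whether $2^{O(n\log n)}$, or even $2^{n^{1+o(1)}}$, holds in every o-minimal structure.
\end{rem}

\begin{rem}
The model-theoretic input, Lemma \ref{lem:box}, is a counting form of the Composition Lemma of Chernikov and Hempel \cite{CH2,CH3}; see \cite{ACT} for a stable analogue. We include a short proof, but the principle is theirs. Our contribution is to find the relevant configurations inside every large set of undetermined entries, and to draw the consequences above. Perturbing the Szemer\'edi--Trotter grid to produce many graphs is an idea used by Fox, Pach and Suk \cite{FPS}. Realizing one relation as a restriction of another is the local form of Walsberg's trace definability \cite{Wal}.
\end{rem}

\section{Preliminaries}\label{sec:prelim}

We write $[n]=\{1,\dots,n\}$. Variables may be tuples, and formulas may contain parameters. A set $A$ \emph{crosses} a set $X$ if $X$ meets both $A$ and its complement.

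\begin{defn}
A formula $\varphi(x_1,\dots,x_k)$ in a structure $\CM$ \emph{realizes} a set $A\subseteq V_1\times\dots\times V_k$ if there are maps $a_j\colon V_j\to M^{|x_j|}$ such that, for all $(v_1,\dots,v_k)$,
$$(v_1,\dots,v_k)\in A\iff\CM\models\varphi(a_1(v_1),\dots,a_k(v_k)).$$
For $k=2$ we also speak of realizing a bipartite graph.
\end{defn}

A family of sets \emph{shatters} $S$ if every subset of $S$ is the intersection of $S$ with a member of the family. We use \cite{Simon} as a reference for the rest of this section.

\begin{fact}[Sauer--Shelah]\label{fac:SS}
A family of subsets of an $N$-element set which shatters no set of size greater than $D$ has at most $(N+1)^D$ members.
\end{fact}

A structure is \emph{NIP} if no uniformly definable family of sets shatters arbitrarily large finite sets. A structure that is not NIP has a formula realizing every finite bipartite graph. Stable, weakly o-minimal and distal theories are NIP. Applying Fact \ref{fac:SS} to each formula in turn gives the following.

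\begin{fact}\label{fac:types}
Let $\CM$ be NIP and let $\Delta(w;z)$ be a finite set of formulas. There is $D$ such that, for all $m$ and all $c_1,\dots,c_m\in M^{|z|}$, the array of truth values $(\chi(b;c_t))_{\chi\in\Delta,\,t\in[m]}$ takes at most $(m+1)^D$ values as $b$ ranges over $M^{|w|}$.
\end{fact}

We need only one form of the notion of a distal cell decomposition. Let $\varphi(x;y)$ be a formula and let $\Psi(x;y_1,\dots,y_s)$ be a finite set of formulas. For a finite nonempty set $S$ of parameters, let $\CT(S)$ consist of those sets which are defined by an instance of $\Psi$ over $S$ and are crossed by no $\varphi(x;b)$ with $b\in S$. If $\CT(S)$ always covers the domain of $x$, then $\CT$ is a distal cell decomposition for $\varphi$ in the sense of \cite[Definition 2.7]{CGS}. A structure is distal if every formula has a distal cell decomposition.

\section{Patterns on boxes}\label{sec:box}

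Throughout this section $\CM$ is NIP. Fix a tuple of formulas
$$\Phi(x;y_1,\dots,y_r)=(\varphi_1,\dots,\varphi_q),$$
where $x$ may be empty. We regard $\Phi$ as a function with values in $\{0,1\}^q$. Let $N_0$ be the largest number of values taken by $\Phi(x;b_1,\dots,b_r)$ as $x$ varies, with $b_1,\dots,b_r$ fixed.

\begin{defn}
Let $\Omega=[m_1]\times\dots\times[m_r]$. A function $\sigma\colon\Omega\to\{0,1\}^q$ is a \emph{$\Phi$-pattern} if there are tuples $a_\omega$ and $b_{i,\omega}$, for $\omega\in\Omega$ and $i\in[r]$, such that $b_{i,\omega}$ does not depend on the coordinate $\omega_i$ and
\begin{equation}\label{eq:pattern}
\sigma(\omega)=\Phi(a_\omega;b_{1,\omega},\dots,b_{r,\omega})\quad\text{for all }\omega.
\end{equation}
\end{defn}

So there is one tuple $a$ for each point of $\Omega$ and one tuple $b$ for each axis-parallel line. The next lemma says that the freedom to choose the tuples $b$ adds almost nothing.

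\begin{lem}\label{lem:box}
For every $\eta>0$ there are $m_1,\dots,m_r\ge2$ such that the number of $\Phi$-patterns on $\Omega$ is at most $(2^\eta N_0)^{|\Omega|}$.
\end{lem}

\begin{proof}
We choose $m_1,\dots,m_r$ in turn. Put $\Omega_j=[m_1]\times\dots\times[m_j]$, with $\Omega_0$ a single point. Let $c=(b_{i,\omega}: j<i\le r,\ \omega\in\Omega_j)$ be an arbitrary family of tuples. Define $P_j(c)$ to be the set of $\sigma\colon\Omega_j\to\{0,1\}^q$ for which \eqref{eq:pattern} holds with some choice of the $a_\omega$ and of the $b_{i,\omega}$ with $i\le j$, the latter not depending on $\omega_i$.

Let $N_j=\max_c|P_j(c)|$. For $j=0$ this agrees with the earlier definition, and $N_r$ is the number of $\Phi$-patterns. For each fixed $\sigma$, the condition $\sigma\in P_j(c)$ is a first-order formula in $c$.

Suppose $m_1,\dots,m_{j-1}$ have been chosen, and write $\Omega_j=\Omega_{j-1}\times[m]$. A family $c$ at level $j$ splits into its $m$ layers $c_1,\dots,c_m$. The tuples $b_{j,\omega}$ do not depend on the last coordinate, so they form a single family $w$ indexed by $\Omega_{j-1}$. All the other quantified tuples are chosen separately in each layer. Hence
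$$P_j(c)=\bigcup_w\ \prod_{t=1}^mP_{j-1}(w,c_t).$$
Apply Fact \ref{fac:types} to the finitely many formulas ``$\sigma\in P_{j-1}(w,z)$''. The sequence $(P_{j-1}(w,c_t))_{t\in[m]}$ takes at most $(m+1)^D$ values as $w$ varies, where $D$ does not depend on $m$. Therefore
$$N_j\le(m+1)^DN_{j-1}^m.$$
Choose $m_j=m\ge2$ with $(m+1)^D\le2^{\eta m/r}$. Then
$$N_j^{1/|\Omega_j|}\le2^{\eta/r}N_{j-1}^{1/|\Omega_{j-1}|},$$
and the lemma follows by combining these $r$ inequalities.
\end{proof}

\section{Counting definable arrays}\label{sec:count}

\subsection{Thin sets}

Let $K\le n$ be a power of two. Divide $[n]$ into consecutive intervals of length $K$, the last one possibly shorter. A \emph{$K$-cube} is a product of $k$ such intervals. Cubes of different scales are nested or disjoint.

\begin{defn}
A set $A\subseteq[n]^k$ is \emph{$(C,\gamma)$-thin} if, for every power of two $K\le n$, it crosses at most $C(n/K)^\gamma$ of the $K$-cubes.
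\end{defn}

For $0<\gamma\le k$ and $C\ge2$ there are at least $2^{\Omega(n^\gamma)}$ thin sets. To see this, start with one cube of side $2^{\lfloor\log_2n\rfloor}$ and halve repeatedly. At step $i$ keep $\lceil2^{\gamma i}\rceil$ of the subcubes of the cubes kept at step $i-1$. This ends with $\Omega(n^\gamma)$ points, and every subset of them is thin. The matching upper bound is Step 1 of the next proof, with $K_1=1$.

\begin{thm}\label{thm:thin}
Let $\varphi(x_1,\dots,x_k)$ be a formula in an NIP structure, and let $1<\gamma\le k$. There is $\varepsilon>0$ such that, for every $C$ and all large $n$, at most $2^{n^{\gamma-\varepsilon}}$ of the $(C,\gamma)$-thin subsets of $[n]^k$ are realized by $\varphi$.
\end{thm}

\begin{proof}
Apply Lemma \ref{lem:box} to the single formula $\varphi$, with $r=k$, the variables $x_j$ in the role of the $y_j$, no variable $x$, and $\eta=1/2$. Here $N_0=1$. We obtain $\Omega=[m_1]\times\dots\times[m_k]$ on which some function is not a $\varphi$-pattern. Put $L=|\Omega|$.

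For $0\le j\le k$, call an injective map $p\colon\Omega_j\to[n]^k$ a \emph{$j$-box} if, for each $i\le j$, the $i$th coordinate of $p(\omega)$ does not depend on $\omega_i$. Then:
\begin{equation}\label{eq:nobox}
\text{the sets realized by $\varphi$ do not shatter the image of a $k$-box.}
\end{equation}
Indeed, suppose $A$ is realized by maps $a_1,\dots,a_k$. Taking $b_{i,\omega}=a_i(p(\omega)_i)$ shows that the indicator function of $p^{-1}(A)$ is a $\varphi$-pattern.

Fix an integer $\lambda\ge2$ with $(\gamma-1)\lambda\ge L+1$, and put
$$\theta=\frac1{2\lambda^{k-1}},\qquad\beta=\min(1,\gamma-1).$$
Let $K_0=1$, let $K_1$ be a power of two between $n^\theta$ and $2n^\theta$, and let $K_j=K_{j-1}^\lambda$ for $2\le j\le k$. For large $n$ we have $K_k\le n$. Implied constants below depend only on $\varphi,\gamma,C$.

\medskip
\noindent\textbf{Step 1: the coarse picture.}
Given a thin set $A$, label each cube of side at least $K_1$ as contained in $A$, disjoint from $A$, or crossed by $A$. There are at most $2^k$ cubes of the largest scale. A cube has at most $2^k$ children, and their labels are forced unless it is crossed. So the labelling is specified by
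$$O\Big(\sum_{K\ge K_1}(n/K)^\gamma\Big)=O\big((n/K_1)^\gamma\big)$$
successive choices among three labels, where the sum is over powers of two. Thus $2^{O((n/K_1)^\gamma)}$ labellings occur.

Fix one of them. Let $\mathcal A$ be the family of realized thin sets with this labelling, and let $S$ be shattered by $\mathcal A$. The members of $\mathcal A$ agree outside the crossed $K_1$-cubes, so $S$ lies in the union of these cubes. A cube containing a crossed cube is crossed. Hence, for each $j\in[k]$,
\begin{equation}\label{eq:few}
S\text{ meets at most }C(n/K_j)^\gamma\text{ of the $K_j$-cubes.}
\end{equation}

\medskip
\noindent\textbf{Step 2: building boxes.}
For $j=0,\dots,k$ we construct a family of pairwise disjoint $j$-boxes in $S$, each contained in a $K_j$-cube. For $j=0$ take all the points of $S$.

Given the family of $(j-1)$-boxes, sort them into groups. Two of them, $p$ and $p'$, go into the same group if they lie in the same $K_j$-cube and $p(\omega)_j=p'(\omega)_j$ for all $\omega\in\Omega_{j-1}$. Any $m_j$ members of one group, taken as layers, form a $j$-box inside a $K_j$-cube. In each group, form as many disjoint $j$-boxes as possible and discard what is left. Fewer than $L$ points are discarded from each group.

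The numbers $p(\omega)_j$ all lie in one interval of the partition at scale $K_{j-1}$. So inside a given $K_j$-cube, the tuple $(p(\omega)_j)_\omega$ has at most $K_jK_{j-1}^L$ possible values. By \eqref{eq:few}, the number of groups is at most
$$Cn^\gamma K_j^{1-\gamma}K_{j-1}^L\le Cn^\gamma K_1^{-\beta}.$$
For $j=1$ this inequality is immediate. For $j\ge2$ it follows from $K_j^{\gamma-1}\ge K_{j-1}^{L+1}$.

By \eqref{eq:nobox}, the final family of $k$-boxes is empty. So every point of $S$ is discarded at some stage, and
$$|S|\le kLCn^\gamma K_1^{-\beta}=O(n^{\gamma-\theta\beta}).$$

\medskip
By Fact \ref{fac:SS}, $\log|\mathcal A|=O(n^{\gamma-\theta\beta}\log n)$. Summing over the labellings of Step 1 gives the theorem with $\varepsilon=\theta\beta/2$.
\end{proof}

\begin{cor}\label{cor:down}
Let $k\ge3$. A $k$-ary formula in an NIP structure realizes at most $2^{n^{k-1-\varepsilon}}$ downward closed subsets of $[n]^k$, for some $\varepsilon>0$ and all large $n$.
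\end{cor}

\begin{proof}
Arrange the $K$-cubes along diagonals in the direction $(1,\dots,1)$. There are at most $k\lceil n/K\rceil^{k-1}$ diagonals, and a downward closed set crosses at most one cube on each. So such a set is $(k2^{k-1},k-1)$-thin.
\end{proof}

For comparison, $[n]^k$ has an antichain of size $\Omega(n^{k-1})$, and distinct subsets of it generate distinct downward closed sets. For $k=3$, the corollary says that almost no plane partition in a large cube is realized by a given formula in an NIP structure.

\subsection{The o-minimal case}

Let $\CM$ have weakly o-minimal theory. So each member of a definable family of subsets of $M$ is a union of a bounded number of convex sets. A \emph{chain of intervals} is a sequence of nonempty closed intervals $[u_1,v_1],\dots,[u_\ell,v_\ell]$ with $v_i\le u_{i+1}$ for all $i<\ell$.

\begin{lem}\label{lem:cross}
For each definable family of sets $X\subseteq M^k$ there is $C$ with the following property. Given a chain of $\ell$ intervals on each axis, $X$ crosses at most $C\ell^{k-1}$ of the $\ell^k$ products of these intervals.
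\end{lem}

\begin{proof}
For $k=1$, each crossed interval contributes a change of membership in $X$, and the number of changes is bounded.

For $k>1$, write a product as $B\times I$, where $I=[u,v]$ is an interval on the last axis. Put
$$X_I=\{x':(x',u)\in X\},\qquad Y_I=\{x':\text{the fiber of $X$ over $x'$ crosses }I\}.$$
These sets belong to fixed definable families. If $X_I$ does not cross $B$ and $Y_I\cap B=\emptyset$, then $X$ does not cross $B\times I$. So if $X$ crosses $B\times I$, then either one of $X_I,Y_I$ crosses $B$, or $B\subseteq Y_I$.

By induction, the first alternative holds for $O(\ell^{k-2})$ products $B$ for each $I$. The second holds for $O(1)$ intervals $I$ for each $B$, by the case $k=1$ applied to the fiber over one point of $B$.
\end{proof}

\begin{thm}\label{thm:omin}
Let $\CM$ have weakly o-minimal theory, let $k\ge3$, and let $R\subseteq M^k$ be definable. There is $\varepsilon>0$ such that $R$ realizes at most $2^{n^{k-1-\varepsilon}}$ subsets of $[n]^k$, for all large $n$.
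\end{thm}

\begin{proof}
At the cost of a factor $(n!)^k$, we may count only the sets realized by nondecreasing maps $a_j\colon[n]\to M$. Such maps send the $K$-cubes into the products formed from $k$ chains of $\lceil n/K\rceil$ intervals. By Lemma \ref{lem:cross}, each of these sets is $(C',k-1)$-thin for a constant $C'$. Apply Theorem \ref{thm:thin} with $\gamma=k-1>1$, and decrease $\varepsilon$ to absorb the factor $(n!)^k$.
\end{proof}

\section{Pseudolines}\label{sec:pseudo}

\subsection{Perturbations of the Szemer\'edi--Trotter grid}

For $t\ge1$ let $P_t=[t]\times[2t^2]$, and let $L_t$ be the set of lines $y=ax+b$ with $a\in[t]$ and $b\in[t^2]$. Each of these $t^3$ lines contains $t$ points of $P_t$. So the set $I_t\subseteq P_t\times L_t$ of incidences has $t^4$ elements.

Say that $\varphi(x;y)$ \emph{induces} $J\subseteq I_t$ if it realizes some $A\subseteq P_t\times L_t$ with $A\cap I_t=J$. No condition is imposed on the pairs that are not incident.

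\begin{thm}\label{thm:grid}
Let $\varphi(x;y)$ be a formula in an NIP structure. There is $\varepsilon>0$ such that, for all large $t$, it induces at most $2^{t^{4-\varepsilon}}$ subsets of $I_t$.
\end{thm}

We first find a box in every large set of incidences, by the usual Hilbert cube argument.

\begin{lem}\label{lem:cube}
Let $\Omega=[m_1]\times\dots\times[m_r]$ with all $m_j\ge2$, and let $\delta=1/(2r|\Omega|)$. If $t$ is large and $S\subseteq I_t$ has at least $t^{4-\delta}$ elements, then there are distinct slopes $a_1,\dots,a_r$ and an injective map $p\colon\Omega\to P_t$ with the following property. For all $j$ and $\omega$, the line $\ell_{j,\omega}$ of slope $a_j$ through $p(\omega)$ does not depend on $\omega_j$, and $(p(\omega),\ell_{j,\omega})\in S$.
\end{lem}

\begin{proof}
Implied constants depend only on $\Omega$. On average, a point of $P_t$ is paired in $S$ with at least $t^{1-\delta}/2$ lines, and these have distinct slopes. By convexity, the number of ways to choose a point together with $r$ of its slopes is $\gg t^{3+r-r\delta}$. Hence there are distinct $a_1,\dots,a_r$ and a set $A_0\subseteq P_t$ with $|A_0|\gg t^{3-r\delta}$, each point of which is paired in $S$ with lines of all these slopes.

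Put $v_j=(1,a_j)$ and $\delta_j=r\delta m_1\cdots m_j$, so that $\delta_0=r\delta$ and $\delta_j\le1/2$. We construct sets $A_j\subseteq P_t$ and $T_j\subseteq\mathbb Z$ such that
$$|A_j|\gg t^{3-\delta_j},\qquad|T_j|=m_j,\qquad A_j+T_jv_j\subseteq A_{j-1},$$
and $F_j=T_1v_1+\dots+T_jv_j$ has $m_1\cdots m_j$ distinct elements. We start with $F_0=\{0\}$.

Suppose $A_{j-1}$ and $F_{j-1}$ are given, and put $m=m_j$. The set $P_t$ is covered by at most $3t^2$ lines of slope $a_j$. Consider the tuples $(q,u_1,\dots,u_m)$, with integers $u_i$ and $u_1=0$, such that $q+u_iv_j\in A_{j-1}$ for all $i$. By convexity there are at least
$$\frac{|A_{j-1}|^m}{(3t^2)^{m-1}}\gg t^{m+2-\delta_j}$$
of them, and in each one $|u_i|<t$ for all $i$. Only $O(t^{m+1})$ of them satisfy $(u_i-u_{i'})v_j\in F_{j-1}-F_{j-1}$ for some $i\ne i'$. Discard these. There are at most $(2t)^{m-1}$ choices of $(u_2,\dots,u_m)$, so one choice occurs with $\gg t^{3-\delta_j}$ points $q$. Let $A_j$ be the set of these points, and let $T_j=\{u_1,\dots,u_m\}$.

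Finally take $q\in A_r$. Then $q+F_r\subseteq A_0$. Enumerate each $T_j$ as $\{u_j(1),\dots,u_j(m_j)\}$ and put $p(\omega)=q+\sum_ju_j(\omega_j)v_j$. Changing $\omega_j$ moves $p(\omega)$ along a line of slope $a_j$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:grid}]
Put $\Phi(x;y_1,\dots,y_r)=(\varphi(x;y_1),\dots,\varphi(x;y_r))$. By Fact \ref{fac:types} we have $N_0\le(r+1)^D$, with $D$ depending only on $\varphi$. Choose $r$ with $2(r+1)^D<2^r$. Lemma \ref{lem:box} with $\eta=1$ then gives $\Omega$ on which some function $\Omega\to\{0,1\}^r$ is not a $\Phi$-pattern. Let $\delta$ be as in Lemma \ref{lem:cube}.

Suppose the induced sets shatter some $S\subseteq I_t$ with $|S|\ge t^{4-\delta}$, and apply Lemma \ref{lem:cube}. The $r|\Omega|$ incidences $(p(\omega),\ell_{j,\omega})$ are distinct, so the truth values of $\varphi$ on them can be prescribed arbitrarily. Take $a_\omega$ and $b_{j,\omega}$ to be the tuples assigned to $p(\omega)$ and $\ell_{j,\omega}$. This shows that every function $\Omega\to\{0,1\}^r$ is a $\Phi$-pattern, a contradiction.

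By Fact \ref{fac:SS}, at most $(t^4+1)^{t^{4-\delta}}$ sets are induced. So $\varepsilon=\delta/2$ works.
\end{proof}

\subsection{Pseudolines are not definable in an NIP structure}

\begin{defn}
A \emph{family of pseudolines} is a set of continuous functions $\RR\to\RR$ such that the difference of any two has at most one zero, and changes sign there if it has one. A \emph{pseudoline graph} is the bipartite graph between a finite such family and a finite set of points on none of its curves, in which $p$ is adjacent to $f$ when $p$ lies below the graph of $f$.
\end{defn}

\begin{thm}\label{thm:pseudo}
The following are equivalent for a structure $\CM$.
\begin{enumerate}
\item $\CM$ is not NIP.
\item Some formula realizes all pseudoline graphs.
\item Some formula realizes all finite $K_{2,2}$-free bipartite graphs.
\end{enumerate}
\end{thm}

\begin{proof}
If (1) holds, some formula realizes every finite bipartite graph, which gives (2) and (3). Conversely, by Theorem \ref{thm:grid} it suffices to show that a formula as in (2) or (3) induces every $J\subseteq I_t$. For (3) this is clear, since $J$ is $K_{2,2}$-free.

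For (2), fix $J$. Replace each $\ell\in L_t$ by the function $f_\ell$ which is linear between consecutive integers and has the following values at integers $x$:
$$f_\ell(x)=\begin{cases}\ell(x)+1/8&\text{if }x\in[t]\text{ and }((x,\ell(x)),\ell)\in J,\\
\ell(x)-1/8&\text{if }x\in[t]\text{ and }((x,\ell(x)),\ell)\notin J,\\
\ell(x)&\text{if }x\notin[t].\end{cases}$$
The slopes of $f_\ell$ differ from that of $\ell$ by at most $1/4$. If $\ell$ and $\ell'$ have different slopes, these differ by at least $1$, so $f_\ell-f_{\ell'}$ is strictly monotone. If they are distinct and parallel, then $|f_\ell-f_{\ell'}|\ge3/4$. Thus the $f_\ell$ form a family of pseudolines, and no point of $P_t$ lies on any of them. For $(p,\ell)\in I_t$, the point $p$ is below $f_\ell$ exactly when $(p,\ell)\in J$.
\end{proof}

In particular, fix a family of curves definable in an o-minimal structure. For large $t$, at most $2^{t^{4-\varepsilon}}$ of these $2^{t^4}$ configurations can be redrawn with curves from the family, keeping every point on the same side of every curve.

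\subsection{Pseudolines have an optimal distal cell decomposition}

It remains to check that pseudolines fall within the scope of \cite{CGS}. This is the classical vertical decomposition (see \cite[Section 6.5]{Mat} for the case of lines).

\begin{thm}\label{thm:cells}
There is a structure $\CP$ with a formula $\varphi(x;y)$ such that:
\begin{enumerate}
\item $\varphi$ realizes all pseudoline graphs;
\item $\varphi$ has a distal cell decomposition $\CT$ with $|\CT(S)|=O(|S|^2)$;
\item the sets defined by the instances $\varphi(x;b)$ shatter no set of three points.
\end{enumerate}
\end{thm}

\begin{proof}
Choose one configuration for each of the countably many pseudoline graphs. Compress the $i$th of them into the strip $\RR\times(i,i+1)$ by an increasing homeomorphism of the vertical axis. Together, their curves form a countable family $F$ of pseudolines. Let $X$ be the set of points lying on no curve of $F$ and on no vertical line through a crossing of two such curves. By Baire's theorem, $X$ is dense.

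The structure $\CP$ has sorts $X$ and $F$, and two relations. The relation $\varphi(p;f)$ says that $p$ is below $f$. The relation $\rho(p;f,g)$ says that $f<g$ at the abscissa of $p$. Moving the points of each configuration slightly, into $X$, gives (1).

For (3), two points on the same vertical line are not shattered. If three points with distinct abscissae were shattered, the two alternating subsets would come from curves crossing twice.

For (2), let $\Psi$ consist of the following conjunctions. The point lies above a floor $f$ and below a ceiling $g$, one of which may be omitted (we then write $f=-\infty$ or $g=+\infty$). In addition it satisfies at most two instances of $\rho$, each comparing $f$ or $g$ with some curve. Define $\CT(S)$ from $\Psi$ as in Section \ref{sec:prelim}.

Given $p\in X$, let $f$ and $g$ be the members of $S$ immediately below and above it. Let $a$ and $b$ be the nearest abscissae, to the left and right of $p$, at which $f$ or $g$ crosses a member of $S$; these may be infinite. The set
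\begin{equation}\label{eq:trap}
\{(x,y)\in X:a<x<b,\ f(x)<y<g(x)\}
\end{equation}
is defined by an instance of $\Psi$ over $S$. It contains $p$ and is crossed by no member of $S$. So $\CT(S)$ covers $X$.

Conversely, every nonempty $\Delta\in\CT(S)$ has the form \eqref{eq:trap}, where $f<g$ on $(a,b)$ and each finite endpoint is an abscissa at which $f$ or $g$ crosses a member of $S$. Since $X$ is dense, no curve of $S$ enters the open region between $f$ and $g$ over $(a,b)$. So neither $f$ nor $g$ crosses a member of $S$ over $(a,b)$, and $f,g$ are consecutive there. It follows that $\Delta$ is determined by the pair $(a,f)$, and also by the pair $(a,g)$.

There are at most $|S|+1$ cells with $a=-\infty$. There are at most $|S|^2$ cells whose floor crosses a member of $S$ at $a$, and likewise for the ceiling. This proves (2).
\end{proof}

By (2), (3) and Fact \ref{fac:SS}, the cutting lemma \cite[Theorem 3.2]{CGS} and the Zarankiewicz bound \cite[Theorem 5.7]{CGS} both apply to $\varphi$. They give cuttings of size $O(r^2)$ and the Szemer\'edi--Trotter exponent $4/3$. By Theorem \ref{thm:pseudo}, no formula in a distal structure realizes all the finite graphs that $\varphi$ does.

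\section{A stable structure with many configurations}\label{sec:stable}

We end by showing that NIP alone does not imply anything close to Fact \ref{fac:warren}. The example also bears on the relation between Zarankiewicz bounds and fields. In o-minimal structures, large bounds are tied to definable fields \cite{BCSTT}. In stable one-based structures and in Hrushovski's ab initio constructions, the bounds are linear \cite{CS}.

\begin{fact}[\cite{SS,BS}]\label{fac:random}
Let $\alpha\in(0,1)$ be irrational. In the random graph $G(n,n^{-\alpha})$, the probability of each first-order sentence tends to $0$ or $1$. The sentences with limit $1$ form a complete stable theory $T_\alpha$.
\end{fact}

\begin{thm}\label{thm:stable}
For every $\gamma<2$ there are $s\in\mathbb N$ and a stable structure $\CM$ with a $K_{s,s}$-free definable graph $E$ such that:
\begin{enumerate}
\item for all large $n$, $E$ has at least $2^{n^\gamma}$ induced subgraphs on the labelled vertex set $[n]$, each with at least $n^\gamma$ edges;
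\item no model of the theory of $\CM$ interprets an infinite field.
\end{enumerate}
\end{thm}

\begin{proof}
Choose an irrational $\alpha\in(0,1)$ with $2-\alpha>\gamma$, an integer $s>2/\alpha$, and an enumeration of $T_\alpha$. Let $\mathcal G_n$ be the set of $K_{s,s}$-free graphs on $[n]$ that have at least $n^{2-\alpha}/4$ edges and satisfy the first $h(n)$ sentences of $T_\alpha$.

The expected number of copies of $K_{s,s}$ in $G(n,n^{-\alpha})$ is at most $n^{2s-\alpha s^2}$, which tends to $0$. So if $h(n)\to\infty$ slowly enough, $\mathcal G_n$ has probability at least $1/2$ for large $n$. Each of its members has probability at most $n^{-\alpha n^{2-\alpha}/4}$. Hence $|\mathcal G_n|\ge2^{n^\gamma}$ for large $n$.

Let $\CM$ be the disjoint union of all members of all the $\mathcal G_n$. Equip it with the edge relation $E$ and the equivalence relation whose classes are these members, which we call blocks. This gives (1).

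By the Ehrenfeucht--Fra\"\i ss\'e game for disjoint unions, every formula is equivalent to a Boolean combination of formulas of the form ``these variables lie in one block and satisfy $\psi$ in that block''. To prove stability, it suffices to treat one such formula $\psi^*(u;v)$ with both $u$ and $v$ nonempty. If $\psi^*(a_i;b_j)$ holds exactly when $i\le j$, then all the $a_i$ and $b_j$ lie in a single block. Arbitrarily long sequences of this kind would therefore occur in blocks of unbounded size. An ultraproduct of these blocks would be an unstable model of $T_\alpha$, contrary to Fact \ref{fac:random}.

The same game shows that a sentence true in $\CM$ holds in the union of the blocks of size at most $N$, for all large $N$. So $\CM$ is elementarily equivalent to an $\aleph_1$-saturated ultraproduct of finite structures. If some model interpreted an infinite field, then so would this ultraproduct, and the field would be an infinite ultraproduct of finite fields. Such a field is not NIP \cite{Duret}, which contradicts stability. This proves (2).
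\end{proof}

\end{document}
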